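\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bw}{\mathbf w}
\newcommand{\tH}{\widetilde H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
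\DeclareMathOperator{\im}{Im}

\title[Exact control of weakly viscous nonlocal waves]{Exact Runge approximation and sharp controllability thresholds for weakly viscous nonlocal waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which orders the equation $\partial_t^2u+(-\Delta)^r\partial_tu+(-\Delta)^su=0$ on a bounded Lipschitz domain can be brought exactly to rest, in arbitrarily short time, by its exterior values. Let $0<r<s$ not both be integers. If $\min\{r,s-r\}>1/2$, a smooth control in any exterior open set suffices. If $r\le1/2$ and $s>1$, any collar of the domain suffices, but for a ball in dimension $n\ge2$ no set at positive distance does. In all other cases even the whole exterior is insufficient. For noninteger $s$ in the first range we prove a nonlinear space--time Runge theorem in which the final state is attained exactly. It gives global exact controllability to trajectories, for large time-dependent potentials and for velocity nonlinearities of either sign up to the energy-critical power. No nonresonance condition on $s-r$ is needed.
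\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Runge approximation is the basic tool in inverse problems for nonlocal equations. It says that exterior data supported in a small open set can imitate any interior motion up to an arbitrarily small error. It does not say whether the error can be removed. Can a nonlocal wave be brought exactly to rest, or exactly onto a given trajectory, from the outside? We answer this question for the weakly viscous equations studied by Zimmermann \cite{Z1,Z2}.

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $\Omega_e=\R^n\setminus\overline\Omega$, $A_T=A\times(0,T)$, and
\[
 P=\partial_t^2+(-\Delta)^r\partial_t+(-\Delta)^s,\qquad 0<r<s<\infty,
\]
where $(-\Delta)^a$ has the symbol $|\xi|^{2a}$ on $\R^n$. The problem under consideration is
\begin{equation}\label{eq:main}
\begin{cases}
 Pu+\cN[u]=0&\text{in }\Omega_T,\\
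 u=\varphi&\text{in }(\Omega_e)_T,\\
 u(0)=u_0,\quad \partial_tu(0)=u_1&\text{in }\Omega,
\end{cases}
\qquad \cN[u]=qu+f(x,t,u,\partial_tu).
\end{equation}
Data and solutions are real-valued.

\subsection{Energy spaces and exterior controls}
Let $\tH^a(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^a(\R^n)$, with dual $H^{-a}(\Omega)$. Functions in $L^2(\Omega)$ are extended by zero. Put $p=2+4r/n$ and $p'=p/(p-1)$. For a bounded interval $I$, the spaces of states, solutions and sources are
\begin{align*}
 \cH&=\tH^s(\Omega)\times L^2(\Omega),\\
 \cE(I)&=C(\overline I;\tH^s(\Omega))\cap C^1(\overline I;L^2(\Omega))\cap H^1(I;\tH^r(\Omega)),\\
 \cF(I)&=L^2(I;H^{-r}(\Omega))+L^{p'}(\Omega\times I).
\end{align*}
We write $\cE_{\R^n}(I)$ for the space $\cE(I)$ with $\R^n$ in place of $\Omega$. The \emph{state} of $w$ at time $t$ is $\bw(t)=(w(t),\partial_tw(t))$.

\begin{definition}[Null controllability]
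Let $W\subset\Omega_e$ be open. We call $P$ \emph{null controllable from $W$ in time $T$} if for every $(u_0,u_1)\in\cH$ there is $u\in\cE_{\R^n}(0,T)$ such that $Pu=0$ in $\Omega_T$, $u=0$ a.e.\ in $(\Omega_e\setminus W)_T$, and the state of $u$ is $(u_0,u_1)$ at time $0$ and zero at time $T$.
\end{definition}

The control is the exterior value $\varphi=u|_{(\Omega_e)_T}$. Together with the initial state it determines $u$.

We call $\cN$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}[(N1)]
\item The potential $q$ is measurable, and $\|q(t)w\|_{L^2}\le C\|w\|_{H^s}$ for $w\in\tH^s(\Omega)$ and a.e.\ $t$.
\item The function $f$ is measurable, and $f(\cdot,\cdot,0,0)\in L^{p'}(\Omega_T)$. For some $\mu\ge1$ with $\tH^s(\Omega)\hookrightarrow L^{\mu p}(\Omega)$, and with $M=1+|a|^\mu+|a'|^\mu+|b|+|b'|$,
\[
 |f(x,t,a,b)-f(x,t,a',b')|\le C\bigl(M^{p-1-1/\mu}|a-a'|+M^{p-2}|b-b'|\bigr).
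\]
\end{enumerate}
Condition (N1) covers the potentials of \cite{Z1,Z2}, without smallness. Condition (N2) covers the damping $q_1(x,t)|\partial_tu|^{p_1-2}\partial_tu$, $2\le p_1\le p$, of \cite{Z2}, with a bounded coefficient $q_1$ of either sign. One may always take $\mu=1$. If $2s\ge n$, all powers $\pm|u|^{k-1}u$ with $k\ge1$ are allowed.

\subsection{Main results}
Two exponents govern the problem:
\[
 \kappa=\min\{2r,\,2(s-r)\},\qquad \sigma=\min\{s,\,2(s-r)\}\ge\kappa.
\]
For large $|\xi|$, the least damped root of $\lambda^2+|\xi|^{2r}\lambda+|\xi|^{2s}=0$ has $-\re\lambda\asymp|\xi|^\kappa$ and $|\lambda|\asymp|\xi|^\sigma$. The three cases below are $\kappa>1$, $\kappa\le1<\sigma$, and $\sigma\le1$, so they exhaust all orders.

\begin{theorem}[Controllability thresholds]\label{thm:A}
Let $0<r<s$ not both be integers.
\begin{enumerate}[(i)]
\item\label{A1} Suppose that $r>1/2$ and $s-r>1/2$. Then $P$ is null controllable from every nonempty open set $W\subset\Omega_e$ in every time $T>0$. One can take $\varphi\in C_c^\infty(W_T)$ and, for $T\le1$,
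\begin{equation}\label{eq:cost}
 \|\varphi\|_{C^m}\le\exp\bigl(C_mT^{-1/(\kappa-1)}\bigr)\|(u_0,u_1)\|_{\cH},\qquad m\in\N.
\end{equation}
If $2r\ge s$, the power of $T$ is optimal.
\item\label{A2} Suppose that $r\le1/2$ and $s>1$. For every open set $\Omega'\supset\overline\Omega$, $P$ is null controllable from the collar $\Omega'\setminus\overline\Omega$ in every time $T>0$. However, if $n\ge2$, $\Omega$ is a ball and $\dist(W,\Omega)>0$, then null controllability from $W$ fails for all small $T$. It fails for all $T$ if $r<1/2$.
\item\label{A3} Suppose that $s\le1$ or $s-r\le1/2$. Then null controllability from the whole exterior $\Omega_e$ fails for all small $T$. It fails for all $T$ if $s<1$ or $s-r<1/2$.
\end{enumerate}
\end{theorem}

If both orders are integers, $P$ is local and data in $C_c^\infty((\Omega_e)_T)$ have no effect in $\Omega$. The theorem does not decide large-time controllability on the borderlines. In case \ref{A2} it does not characterize the sets $W$ that suffice.

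The second result is nonlinear. For $\varphi\in C_c^\infty(W_T)$, a solution of \eqref{eq:main} is a distributional solution with $u-\varphi\in\cE(0,T)$. There is at most one. Since $f$ has no sign, existence up to time $T$ is part of the assertion.

\begin{theorem}[Exact space--time Runge approximation]\label{thm:B}
Let $\min\{r,s-r\}>1/2$ and $s\notin\N$. Let $T>0$, let $W\subset\Omega_e$ be nonempty and open, and let $\cN$ be admissible. Suppose that $v\in\cE(0,T)$, and that $(Pv+\cN[v])|_{\Omega_T}$ belongs to $\cF(0,T)$ and vanishes for $t$ near $T$.

Then for every $\eps>0$ there is $\varphi\in C_c^\infty(W_T)$ such that \eqref{eq:main}, with the initial state of $v$, has a solution $u$ on $[0,T]$ satisfying
\[
 \|u-\varphi-v\|_{\cE(0,T)}<\eps\qquad\text{and}\qquad u=v\quad\text{for $t$ near $T$}.
\]
\end{theorem}

For example, if $f(x,t,0,0)=0$, every $v\in C_c^\infty(\Omega_T)$ is approximated in $\Omega_T$ by exact nonlinear waves with compact support in $(\overline\Omega\cup W)\times(0,T)$. For $n\ge2$, none of the conditions on $r$ and $s$ can be dropped. This follows from Theorem~\ref{thm:A} and Remark~\ref{rem:integer}.

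\begin{corollary}[Global exact controllability to trajectories]\label{cor:C}
Let $r,s,T,W,\cN$ be as in Theorem~\ref{thm:B}, and let $\bar u\in\cE(0,T)$ solve $P\bar u+\cN[\bar u]=0$ in $\Omega_T$. For every $(u_0,u_1)\in\cH$ there is $\varphi\in C_c^\infty(W_T)$ such that the solution of \eqref{eq:main} exists on $[0,T]$ and equals $\bar u$ for $t$ near $T$.
\end{corollary}

For the local semilinear heat equation the analogous global statement fails for power nonlinearities \cite{FZ}. By duality we also obtain a Lipschitz version of unique continuation from the exterior flux. It needs no a priori bound on the solution.

\begin{corollary}[Stable determination of the state]\label{cor:D}
Let $r,s,T,W,q$ be as in Theorem~\ref{thm:B}. There is $C>0$ such that every $u\in\cE(0,T)$ with $(P+q)u=0$ in $\Omega_T$ satisfies
\[
 \|u(T)\|_{L^2}+\|\partial_tu(T)+(-\Delta)^ru(T)\|_{H^{-s}(\Omega)}
 \le C\|((-\Delta)^r\partial_t+(-\Delta)^s)u\|_{L^2(W_T)}.
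\]
\end{corollary}

There are two difficulties. The restrictions of $(-\Delta)^r$ and $(-\Delta)^s$ to $\Omega$ need not commute, so no common eigenfunction expansion is available. Moreover, the control acts only through a sum of two analytically smoothing operators, which may cancel each other.

The central result is Theorem~\ref{thm:runge}. It shows that when $s-r>1/2$, exterior data reproduce a spatially analytic source with error $\delta$ at a cost that is only a power of $1/\delta$. Cancellation is excluded by the time evolution, which is why no nonresonance condition appears. In case \ref{A1} we use this theorem to imitate a band-limited feedback. At bandwidth $N$ the feedback produces decay at the rate $N^\kappa/4$ and costs $e^{CN}$, so an iteration converges if $\kappa>1$. In case \ref{A2}, dispersion takes over the role of dissipation.

\subsection{Relation to Runge approximation and nonlocal control}
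Runge approximation for fractional equations goes back to \cite{DSV,GSU}. Quantitative versions for evolution equations, with a cost that is exponential in a power of the inverse error, appear in \cite{RS,KLW}. The closest work is \cite{Z2}, which builds on \cite{Z1}. It proves density in the space--time energy space for the linear equation with a small potential, under the nonresonance conditions of the entanglement principle \cite{FKU,FL}. That result also holds for many orders excluded in Theorem~\ref{thm:B}, but it gives neither a cost nor an exact final state.

Warma and Zamorano \cite{WZ1} studied null controllability from the exterior for the one-dimensional fractional heat equation and found the threshold $s>1/2$. In \cite{WZ2} they showed that the strongly damped equation, $r=s<1$, is not null controllable from the exterior. Biccari, Warma and Zuazua \cite{BWZ} control the multidimensional fractional heat equation by singular boundary data on the part of the boundary given by the multiplier method. We know of no earlier positive result on exact exterior control of $P$. When damping and elasticity are powers of one operator, null controllability from interior sets is due to Miller \cite{Mi}, and the exponent $\kappa$ already plays its role there. See \cite{AEI,AE} for recent work on such spectral models.

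Several ideas are borrowed. The time iteration is that of Lebeau and Robbiano \cite{LR}, in the feedback form of Coron and Nguyen \cite{CN} and Xiang \cite{Xi}. Step~1 in the proof of Proposition~\ref{prop:dual} is a quantitative version of the resolvent characterization of entanglement by Lin and Liu \cite{LL}. The passage from unique continuation to a cost estimate is a duality argument, as in \cite{RS}. The use of smoothing in Section~\ref{sec:collar} is in the spirit of Littman and Taylor \cite{LT}. The wave packet obstruction in Section~\ref{sec:packets} adapts an idea of Koenig \cite{Ko}.

\subsection{Organization of the article}
Section~\ref{sec:forward} contains the energy estimates, and Section~\ref{sec:runge} the Runge theorem with polynomial cost. The positive results for $\kappa>1$ are proved in Section~\ref{sec:exact}, and control from a collar in Section~\ref{sec:collar}. All negative statements, including the optimality of \eqref{eq:cost}, are proved in Section~\ref{sec:negative}. Appendix~\ref{app} supplies an analytic smoothing estimate.

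\section{Forward theory and low-frequency feedback}\label{sec:forward}

\subsection{Conventions and standard facts}
We use $\widehat h(\xi)=\int e^{-ix\cdot\xi}h\,dx$ and bilinear pairings $\langle\cdot,\cdot\rangle$. The transpose of $P$ is $P^*=\partial_t^2-(-\Delta)^r\partial_t+(-\Delta)^s$. Constants never depend on the parameters $N,\tau,\delta$ used below. We need three standard facts.

\begin{enumerate}[(F1)]
\item Let $a>0$, let $K\subset\R^n$ be compact, and let $h\in H^{-s}(\R^n)$ be supported at distance at least $d>0$ from $K$. Near $K$ one has $(-\Delta)^ah=c_{n,a}|\cdot|^{-n-2a}*h$. This function extends holomorphically to a complex neighborhood of $K$ that depends only on $K$ and $d$, and it is bounded there by $C\|h\|_{H^{-s}}$.
\item If $K$ is compact and $V\supset K$ is open, there are $\chi_k\in C_c^\infty(V;[0,1])$, $k\in\N$, with $\chi_k=1$ on $K$ and $|\partial^\alpha\chi_k|\le(Ck)^{|\alpha|}$ for $|\alpha|\le k$; see \cite[Theorem~1.4.2]{Ho}.
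\item Let $\cV(I)=L^\infty(I;L^2(\Omega))\cap L^2(I;\tH^r(\Omega))$. The Gagliardo--Nirenberg inequality $\|y\|_{L^p}^p\le C\|y\|_{H^r}^2\|y\|_{L^2}^{p-2}$ gives, with $C$ independent of $I$,
\[
 \|y\|_{L^p(\Omega\times I)}\le C\|y\|_{\cV(I)},\qquad
 \int_I|\langle F,y\rangle|\,dt\le C\|F\|_{\cF(I)}\|y\|_{\cV(I)}.
\]
\end{enumerate}

\subsection{The linear equation with feedback}
For $N\in\{0\}\cup[1,\infty)$ define
\[
 m_N(\xi)=\max\{|\xi|,N\},\qquad P_N=\partial_t^2+m_N(D)^{2r}\partial_t+m_N(D)^{2s},\qquad\gamma_N=\tfrac14N^\kappa.
\]
Thus $P_0=P$, and $(P-P_N)w$ has spatial frequencies in $\{|\xi|\le N\}$. On $I=(t_0,t_1)$ let $e_N(t)=e^{\gamma_N(t-t_0)}$ and
\[
 \|w\|_{(N)}=\|e_Nw\|_{L^\infty(I;H^s)}+\|e_N\partial_tw\|_{\cV(I)}.
\]
We use $\|w\|_{(0)}\le\|w\|_{(N)}$ as the norm of $\cE(I)$.

\begin{lemma}[Rapid decay]\label{lem:linear}
For $\bw_0\in\cH$ and $F\in\cF(I)$ there is a unique $w\in\cE(I)$ with $P_Nw=F$ in $\Omega\times I$ and $\bw(t_0)=\bw_0$. With $C$ independent of $N$ and $I$,
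\[
 \|w\|_{(N)}\le C\bigl((1+N)^s\|\bw_0\|_\cH+\|e_NF\|_{\cF(I)}\bigr).
\]
\end{lemma}

\begin{proof}
Write $m=m_N$ and $\gamma=\gamma_N$. For $z=e_Nw$ the equation becomes
\[
 z''+b(D)z'+a(D)z=e_NF,\qquad b=m^{2r}-2\gamma,\quad a=m^{2s}-\gamma m^{2r}+\gamma^2.
\]
The definition of $\kappa$ gives $4\gamma\le\min\{m^{2r},m^{2s-2r}\}\le m^s$. Hence
\begin{equation}\label{eq:symbols}
 2\gamma\le\tfrac12m^{2r}\le b\le m^{2r},\qquad \tfrac34m^{2s}\le a\le2m^{2s},\qquad\gamma^2m^{2r}\le\gamma a.
\end{equation}
In this proof $\|\cdot\|$ is the norm of $L^2(\R^n)$, and symbols stand for their multipliers. Equip $\cH$ with the equivalent norm $(\|a^{1/2}z_0\|^2+\|z_1\|^2)^{1/2}$; for $N=0$ this uses the Poincar\'e inequality. By the Lax--Milgram lemma, the operator $(z_0,z_1)\mapsto(z_1,-(az_0+bz_1)|_\Omega)$ is maximal dissipative on its natural domain. Smooth compactly supported data and sources therefore give solutions $z\in C^1(\overline I;\tH^s(\Omega))\cap C^2(\overline I;L^2(\Omega))$.

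Testing such a solution with $z'+\gamma z$ and using $2\gamma\le b$, we obtain
\[
 Q'+\tfrac12\|b^{1/2}z'\|^2+\gamma\|a^{1/2}z\|^2\le\langle e_NF,z'+\gamma z\rangle,
\]
where
\[
 Q=\tfrac12\|z'\|^2+\tfrac12\|a^{1/2}z\|^2+\gamma\langle z',z\rangle+\tfrac\gamma2\|b^{1/2}z\|^2\asymp\|z'\|^2+\|m^sz\|^2.
\]
Let $X=\|z\|_{L^\infty(I;H^s)}+\|z'\|_{\cV}+\|\gamma z\|_{\cV}$. By \eqref{eq:symbols} and (F3),
\[
 X^2\le CQ(t_0)+C\|e_NF\|_{\cF}X.
\]
Since $Q(t_0)\le C(1+N)^{2s}\|\bw_0\|_\cH^2$ and $e_N\partial_tw=z'-\gamma z$, the estimate follows. General data are obtained by density. Finally, if $z\in\cE(I)$ has zero data and source, then $\int_{t_0}^tz$ solves the same problem and has the regularity used above. Hence $z=0$.
\end{proof}

\subsection{Nonlinear perturbations}
Fix an admissible $\cN$ and $v\in\cE(0,T)$, and put
\[
 \cG[w]=\cN[v+w]-\cN[v].
\]
Constants may now depend on $\cN$ and $v$.

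\begin{lemma}[Local solvability]\label{lem:nonlinear}
There are $\ell_0,\delta_0\in(0,1]$ with the following property. Let $I=(t_0,t_1)\subset(0,T)$ satisfy $|I|\le\ell_0$, and suppose that
\[
 \varrho:=(1+N)^s\|\bw_0\|_\cH+\|e_NF\|_{\cF(I)}\le\delta_0.
\]
Then the problem $P_Nw+\cG[w]=F$ in $\Omega\times I$, $\bw(t_0)=\bw_0$, has a solution with $\|w\|_{(N)}\le C\varrho$. For $N=0$ it is a Lipschitz function of $(\bw_0,F)$, uniformly in $I$. Solutions in $\cE(I)$ are unique without any smallness condition.
\end{lemma}

\begin{proof}
By (N1), (N2) and (F3), $\cN$ maps $\cE(I)$ into $L^{p'}(\Omega\times I)$. Let $M$ be the function in (N2), evaluated at $v+w$ and $v+\tilde w$. For $|I|\le1$, H\"older's inequality gives
\[
 \|e_N(\cG[w]-\cG[\tilde w])\|_{L^{p'}}\le C\bigl(|I|^{1/p'}+\|M\|_{L^p}^{p-1-1/\mu}+\|M\|_{L^p}^{p-2}\bigr)\|w-\tilde w\|_{(N)},
\]
where the Lebesgue norms are taken over $\Omega\times I$. If $\|w\|_{(N)},\|\tilde w\|_{(N)}\le\eta\le1$, then
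\[
 \|M\|_{L^p}\le C\bigl(|I|^{1/p}+\|\partial_tv\|_{L^p(\Omega\times I)}+\eta\bigr).
\]
This is small when $|I|$ and $\eta$ are small, uniformly in the position of $I$. Lemma~\ref{lem:linear} and the contraction principle give existence, the estimate, and the Lipschitz dependence. For any two given solutions, $\|M\|_{L^p}$ is small on all sufficiently short intervals. This proves uniqueness.
\end{proof}

\section{Runge approximation with polynomial cost}\label{sec:runge}

In this section $r$ and $s$ are not both integers, and
\[
 \beta:=2(s-r)>1.
\]
Fix open balls $B\Subset B'\Subset W\subset\Omega_e$ and a bounded open set $\cU\subset\C^n$ containing $\overline\Omega$. Let $\cA(\cU)$ be the space of bounded holomorphic functions on $\cU$, with the supremum norm. Set $(a,b)=(s,1)$ if $s\notin\N$, and $(a,b)=(r,0)$ if $s\in\N$. In both cases $a\notin\N$. Define
\[
 \cK\varphi=\bigl((-\Delta)^a+b(-\Delta)^r\partial_t\bigr)\varphi\big|_\Omega,\qquad
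 \cK^*v=\bigl((-\Delta)^a-b(-\Delta)^r\partial_t\bigr)v\big|_B.
\]
For $\varphi\in C_c^\infty(W\times\R)$ we have, in $\Omega\times\R$,
\begin{equation}\label{eq:PK}
 P\varphi=\cK\varphi\quad\text{if }s\notin\N,\qquad P\varphi=\cK\partial_t\varphi\quad\text{if }s\in\N.
\end{equation}

\begin{theorem}[Approximation of analytic sources]\label{thm:runge}
Let $0<\theta\le1/2$. There are constants $C$ and $C_m$, $m\in\N$, with the following property. Let $0<\tau\le1$ and $0<\delta\le\exp(-C\tau^{-1/(\beta-1)})$. Let $g\in C^\theta([0,\tau];\cA(\cU))$ have norm $\|g\|$, be real on $\Omega$, and be extended by zero in time. Then there is $\varphi\in C_c^\infty(B'\times(-2\tau,3\tau))$ with
\[
 \|\cK\varphi-g\|_{L^2(\Omega\times\R)}\le\delta\|g\|,\qquad\|\varphi\|_{C^m}\le\delta^{-C_m}\|g\|\quad\text{for all }m.
\]
\end{theorem}

\subsection{The dual estimate}
We use the following consequence of the two-constants theorem. Let $O\subset\C^k$ be open and connected, let $E\subset O\cap\R^k$ be nonempty and open in $\R^k$, and let $L\subset O$ be compact. Then there are a compact set $L'\subset O$ and $\vartheta\in(0,1)$ such that
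\begin{equation}\label{eq:two}
 \sup_L\|F\|\le\Bigl(\sup_E\|F\|\Bigr)^\vartheta\Bigl(\sup_{L'}\|F\|\Bigr)^{1-\vartheta}
\end{equation}
for every holomorphic $F$ on $O$ with values in any Banach space. To see this, apply the scalar theorem in each variable to pass from $E$ to a polydisc, continue along a chain of balls, and test with linear functionals.

\begin{proposition}[Quantitative unique continuation]\label{prop:dual}
There is $C>0$ such that the following holds for $0<\tau\le1$, $N\ge C\tau^{-1/(\beta-1)}$ and $J=(-\tau,2\tau)$. If $v\in H^1(J;L^2(\Omega))$ and $g\in C([0,\tau];\cA(\cU))$ has norm at most one, then
\[
 \Bigl|\int_0^\tau\!\!\int_\Omega vg\,dx\,dt\Bigr|\le e^{CN}\|\cK^*v\|_{L^2(B\times J)}+e^{-N}\|v\|_{H^1(J;L^2(\Omega))}.
\]
\end{proposition}

No equation is imposed on $v$.

\begin{proof}
Suppose that the assertion fails for every $C=j\in\N$. We obtain $\tau_j,N_j,v_j,g_j$ with $N_j\ge j\tau_j^{-1/(\beta-1)}$, $\|v_j\|_{H^1}=1$, and
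\begin{equation}\label{eq:contra}
 |\Omega|^{1/2}\ge\Bigl|\int_0^{\tau_j}\!\!\int_\Omega v_jg_j\Bigr|>e^{jN_j}\|\cK^*v_j\|_{L^2}+e^{-N_j}.
\end{equation}
From now on we drop the index $j$. Call a sequence \emph{moderate} if its norm is $O(e^{MN})$ for some $M$, and \emph{negligible} if its norm is $O(e^{-MN})$ for every $M$. For functions, these bounds are meant uniformly on the indicated set. By \eqref{eq:two}, a sequence of holomorphic functions that is moderate on compact subsets of $O$ and negligible on $E$ is negligible on compact subsets of $O$. We refer to this as propagation of smallness. Note that $\tau^{-1}$ is moderate and that $\tau N^{\beta-1}\to\infty$.

By (F1), the map $x\mapsto\cK^*v(x,\cdot)\in L^2(J)$ is holomorphic and uniformly bounded in a fixed convex complex neighborhood of $\overline B$. In particular it is uniformly Lipschitz on $B$. Its $L^2(B)$ norm is negligible by \eqref{eq:contra}, and hence so is its supremum over $B$. Propagation of smallness and Cauchy's estimates give a negligible sequence $\epsilon$ such that
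\begin{equation}\label{eq:cauchy}
 \|\Delta_x^k\cK^*v(x,\cdot)\|_{L^2(J)}\le\epsilon\,C^{2k}(2k)!,\qquad x\in B,\ k\ge0.
\end{equation}

\emph{Step 1: Passage to the resolvent.}
The kernel of $(\zeta^2-\Delta)^{-1}$ is
\[
 G_\zeta(x)=(2\pi)^{-n/2}(\zeta/|x|)^{n/2-1}K_{n/2-1}(\zeta|x|).
\]
For $x\ne0$ it is holomorphic in $\zeta\in\C\setminus(-\infty,0]$. For $x$ in a compact subset of $\R^n\setminus\{0\}$, the asymptotics of the Bessel function give
\begin{equation}\label{eq:G}
 |G_\zeta(x)|\le C(|\zeta|^{-1}+|\zeta|^n)e^{-|x|\re\zeta}.
\end{equation}
For $h\in L^2(\Omega)$, $x\in B$ and $\alpha>0$ we have
\[
 (-\Delta)^\alpha h(x)=-\frac{2\sin\pi\alpha}{\pi}\int_0^\infty\zeta^{2\alpha+1}(G_\zeta*h)(x)\,d\zeta.
\]
For $\alpha<1$ this is Balakrishnan's formula off the support of $h$, and for $\alpha=1$ both sides vanish. The other cases follow by applying powers of $-\Delta$, because $\Delta G_\zeta=\zeta^2G_\zeta$ away from the origin.

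For $x\in B$ define $Y(x,\zeta)=(G_\zeta*v)(x,\cdot)\in H^1(J)$ and
\begin{equation}\label{eq:Z}
 Z(x,\zeta)=\sin(\pi a)\zeta^{2a+1}Y(x,\zeta)-b\sin(\pi r)\zeta^{2r+1}\partial_tY(x,\zeta)\in L^2(J).
\end{equation}
We claim that $Z$ is negligible on $B\times[N,2N]$. Let $d=\dist(B,\Omega)$. By \eqref{eq:G}, $\|Z\|\le C(1+|\zeta|)^Ce^{-d\re\zeta}$ for $\re\zeta>0$. Therefore
\[
 \Phi(x,h)=\int_0^\infty\cos(h\zeta)Z(x,\zeta)\,d\zeta
\]
is even, holomorphic and uniformly bounded in the strip $|\im h|<d/2$. Since $\Phi(x,0)=-\frac\pi2\cK^*v(x,\cdot)$ and $\Delta_xZ=\zeta^2Z$, its Taylor series is
\[
 \Phi(x,h)=-\frac\pi2\sum_{k\ge0}\frac{h^{2k}}{(2k)!}(-\Delta_x)^k\cK^*v(x,\cdot).
\]
By \eqref{eq:cauchy}, $\Phi$ is negligible for $x\in B$ and $h$ in a fixed neighborhood of zero.

For $h>0$, split the cosine into the two terms $e^{\pm ih\zeta}/2$ and rotate the corresponding integrals to the rays $\arg\zeta=\pm\pi/4$. The new integrals are holomorphic and uniformly bounded for $|\arg h|<\pi/4$. By evenness, $\Phi(x,\cdot)$ extends with a uniform bound to the connected set
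\[
 \Sigma=\{h\in\C:\ |\im h|<\max\{d/2,|\re h|\}\}.
\]
It is therefore negligible on compact subsets of $\Sigma$, uniformly in $x\in B$.

The even extension of $Z(x,\cdot)$ has Fourier transform $2\Phi(x,\cdot)$. Apply Fourier inversion with a factor $e^{-\eta h^2}$, move the contour to $\Gamma=\{y+i|y|/2:y\in\R\}\subset\Sigma$, and let $\eta\downarrow0$. This gives
\[
 Z(x,\zeta)=\frac1\pi\int_\Gamma e^{ih\zeta}\Phi(x,h)\,dh,\qquad\zeta>0.
\]
Let $\zeta\ge N$ and fix $R>0$. The part $|y|\le R$ of this integral is negligible, and the rest is $O(e^{-RN/2})$. Since $R$ is arbitrary, the claim follows.

\emph{Step 2: Separation of the two orders.}
We show that $Y$, as an element of $L^2(0,\tau)$, is negligible on $B\times[N,2N]$. If $b\sin\pi r=0$, this is immediate from \eqref{eq:Z}. Otherwise $a=s$, and \eqref{eq:Z} is the ordinary differential equation
\[
 \partial_tY=c\,\zeta^\beta Y+Z_1,\qquad c=\frac{\sin\pi s}{\sin\pi r}\in\R\setminus\{0\},
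\]
with $Z_1$ negligible in $L^2(J)$. Integrate forward from $t=-\tau$ if $c<0$, and backward from $t=2\tau$ if $c>0$. In either case
\[
 \sup_{[0,\tau]}|Y|\le e^{-|c|\tau N^\beta}\sup_J|Y|+\|Z_1\|_{L^1(J)}.
\]
The quantity $\sup_J|Y|\le C\tau^{-1/2}\|Y\|_{H^1(J)}$ is moderate. The exponential is negligible because $\tau N^{\beta-1}\to\infty$. This proves the assertion.

\emph{Step 3: Low frequencies.}
By \eqref{eq:G}, the map $z\mapsto Y(x,Nz)\in L^2(0,\tau)$ is moderate on compact subsets of $\C\setminus(-\infty,0]$. It is negligible on $[1,2]$, and hence on $\pm i[1,2]$. Stone's formula for the free resolvent reads
\[
 G_{-i\lambda}(x)-G_{i\lambda}(x)=\frac{i\pi\lambda^{n-2}}{(2\pi)^n}\int_{S^{n-1}}e^{i\lambda x\cdot\omega}\,d\omega,\qquad\lambda>0.
\]
Consequently
\[
 E(x,z)=\int_{S^{n-1}}e^{iNzx\cdot\omega}\,\widehat v(Nz\omega,\cdot)\,d\omega\in L^2(0,\tau)
\]
is negligible on $B\times(1,2)$. Since $v$ is supported in $\overline\Omega$, the function $E$ is entire on $\C^{n+1}$ and moderate on compact sets. It is thus negligible on all compact sets. Let $\Pi_\lambda$ be the multiplier with symbol $1_{\{|\xi|\le\lambda\}}$. For every fixed $R>0$,
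\[
 \Pi_{RN}v(x,\cdot)=(2\pi)^{-n}N^n\int_0^Rz^{n-1}E(x,z)\,dz
\]
is negligible on compact subsets of $\R^n$.

\emph{Step 4: High frequencies.}
Take $\chi_k$ from (F2), with $K=\overline\Omega$, $V\Subset\cU\cap\R^n$ and $k=\lceil N\rceil$. Cauchy's estimates and the Leibniz rule give $\||D|^k(\chi_kg(t))\|_{L^2}\le(Ck)^k$. Hence, for a sufficiently large fixed $R$,
\[
 \|(1-\Pi_{RN})(\chi_kg(t))\|_{L^2}\le\Bigl(\frac{Ck}{RN}\Bigr)^k\le e^{-2N}.
\]
Now
\[
 \int_0^\tau\!\!\int_\Omega vg=\int_0^\tau\langle\Pi_{RN}v,\chi_kg\rangle\,dt+\int_0^\tau\langle v,(1-\Pi_{RN})(\chi_kg)\rangle\,dt.
\]
The first term is negligible by Step~3, and the second has modulus at most $e^{-2N}$. This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Construction of the exterior datum}
\begin{proof}[Proof of Theorem~\ref{thm:runge}]
Assume that $\|g\|=1$. Put $h=\delta^{2/\theta}$ and define $N$ by $e^{-N}=h\delta^2$. If the constant $C$ in the theorem is large, then $h<\tau$ and Proposition~\ref{prop:dual} applies with this $N$. Let $\varrho_h$ be an even mollifier in time, supported in $(-h,h)$. For $v\in L^2(\Omega\times\R)$, apply the proposition to $\varrho_h*v$. This gives
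\[
 \Bigl|\int_{\Omega\times\R}v\,(\varrho_h*g)\Bigr|\le\delta^{-C'}\|\cK^*(\varrho_h*v)\|_{L^2(B\times J)}+C'\delta^2\|v\|_{L^2}.
\]
By the Hahn--Banach theorem there is a real $\psi\in L^2(B\times J)$ with
\[
 \|\psi\|_{L^2}\le\delta^{-C'},\qquad\|\cK(\varrho_h*\psi)-\varrho_h*g\|_{L^2(\Omega\times\R)}\le C'\delta^2.
\]
Moreover $\|\varrho_h*g-g\|_{L^2(\Omega\times\R)}=O(h^\theta)=O(\delta^2)$; the jumps of $g$ at $0$ and $\tau$ contribute $O(h^{1/2})$.

Let $\varphi$ be the spatial mollification of $\varrho_h*\psi$ at the scale $h'=h\delta^{2+C'}$. The kernels in (F1) are smooth on $\overline\Omega\times\overline{B'}$, so this changes $\cK(\varrho_h*\psi)$ by $O(h'h^{-1}\|\psi\|_{L^2})=O(\delta^2)$. If $C$ is large, the total error is at most $\delta$ and $\varphi$ has the required support. Since $h$ and $h'$ are fixed powers of $\delta$, we have $\|\varphi\|_{C^m}\le\delta^{-C_m}$.
\end{proof}

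\section{Exact control from an arbitrary exterior set}\label{sec:exact}

In this section $\kappa>1$, and $r,s$ are not both integers. Since $\beta\ge\kappa$, Section~\ref{sec:runge} applies. With $\cG$ as in Lemma~\ref{lem:nonlinear}, we study
\begin{equation}\label{eq:controlled}
 Pw+\cG[w]=-\cK\varphi\quad\text{in }\Omega\times I.
\end{equation}

\subsection{Local exact controllability}
\begin{lemma}[One control step]\label{lem:step}
There is $C_*\ge1$ with the following property. Let $I=(t_0,t_0+5\tau)\subset(0,T)$ with $5\tau\le\ell_0$. Let $N\ge C_*\tau^{-1/(\kappa-1)}$ and $\|\bw_0\|_\cH\le e^{-N}$. Then there are $\varphi\in C_c^\infty(B'\times I)$ and a solution $w\in\cE(I)$ of \eqref{eq:controlled} with $\bw(t_0)=\bw_0$ and
\[
 \|\bw(t_0+5\tau)\|_\cH\le e^{-N}\|\bw_0\|_\cH,\qquad\|w\|_{\cE(I)}+\|\varphi\|_{C^m}\le e^{C_mN}\|\bw_0\|_\cH\quad(m\in\N).
\]
\end{lemma}

\begin{proof}
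Translate time so that $I=(-2\tau,3\tau)$, and write $\varrho=\|\bw_0\|_\cH$. Any fixed power of $N$ times $\varrho$ is small if $C_*$ is large. This justifies each use of Lemma~\ref{lem:nonlinear} below.

\emph{Step 1: The feedback trajectory.}
Starting from $\bw_0$, solve $Py+\cG[y]=0$ on $(-2\tau,0)$, then $P_Ny+\cG[y]=0$ on $(0,\tau)$, and then $Py+\cG[y]=0$ on $(\tau,3\tau)$. For large $C_*$ we have $\gamma_N\tau\ge2N$. Hence
\begin{equation}\label{eq:feedback}
 \|y\|_{\cE(I)}\le CN^s\varrho,\qquad\|(y,\partial_ty)(3\tau)\|_\cH\le CN^se^{-2N}\varrho.
\end{equation}
In $\Omega\times I$ we have $Py+\cG[y]=g$, where $g$ vanishes for $t\notin[0,\tau]$, and for $t\in[0,\tau]$
\begin{equation}\label{eq:g}
 \widehat g=1_{\{|\xi|\le N\}}\bigl((|\xi|^{2r}-N^{2r})\partial_t\widehat y+(|\xi|^{2s}-N^{2s})\widehat y\,\bigr).
\end{equation}
In particular $\|g\|_{\cF(I)}\le CN^{3s}\varrho$.

\emph{Step 2: Regularity of the feedback.}
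Fix an integer $k>\max\{s,n/2\}$. The equation bounds $\partial_t^2y$ in $L^{p'}(I;H^{-k}(\Omega))$ by $CN^{3s}\varrho$. Since $\Omega$ is Lipschitz, there are $\eta_h\in C_c^\infty(\Omega)$, $0<h\le1$, with $\|\eta_h\|_{C^k}\le Ch^{-k}$ and $\|1-\eta_h\|_{L^2(\Omega)}\le Ch^{1/2}$. Split $e^{-ix\cdot\xi}$ by means of $\eta_h$. For $|\xi|\le N$ and $t,t'\in[0,\tau]$ we obtain
\[
 |\partial_t\widehat y(\xi,t)-\partial_t\widehat y(\xi,t')|\le CN^{3s+k}\bigl(h^{1/2}+h^{-k}|t-t'|^{1/p}\bigr)\varrho.
\]
Choose $h^{k+1/2}=|t-t'|^{1/p}$. This gives H\"older continuity with exponent $\theta=1/(p(2k+1))$. The function $\widehat y$ is Lipschitz in $t$ by \eqref{eq:feedback}. Fourier inversion in \eqref{eq:g} now shows that $g(t)$ is entire and that
\[
 \|g\|_{C^\theta([0,\tau];\cA(\cU))}\le e^{C'N}\varrho.
\]

\emph{Step 3: Replacement by an exterior datum.}
Apply Theorem~\ref{thm:runge} to $-g$ with $\delta=e^{-(C'+2)N}$. We obtain $\varphi\in C_c^\infty(B'\times I)$ with
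\[
 \|\cK\varphi+g\|_{L^2(\Omega\times I)}\le e^{-2N}\varrho,\qquad\|\varphi\|_{C^m}\le e^{C_mN}\varrho.
\]
By Lemma~\ref{lem:nonlinear} for $P_0=P$, the solution $w$ of \eqref{eq:controlled} exists on $I$ and satisfies $\|w-y\|_{\cE(I)}\le Ce^{-2N}\varrho$. Together with \eqref{eq:feedback}, this proves the lemma.
\end{proof}

\begin{proposition}[Local null controllability]\label{prop:local}
Let $I=(t_1,t_1+\ell)\subset(0,T)$ with $\ell\le\ell_0$, and let $\|\bw_1\|_\cH\le\exp(-C\ell^{-1/(\kappa-1)})$ with $C$ sufficiently large. Then there are $\varphi\in C_c^\infty(W\times I)$ and a solution $w\in\cE(I)$ of \eqref{eq:controlled} with $\bw(t_1)=\bw_1$ that vanishes for $t$ near $t_1+\ell$. Moreover,
\[
 \|w\|_{\cE(I)}+\|\varphi\|_{C^m}\le\exp\bigl(C_m\ell^{-1/(\kappa-1)}\bigr)\|\bw_1\|_\cH,\qquad m\in\N.
\]
The constants do not depend on $I$. If $\cG$ is linear, $\bw_1$ need not be small.
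\end{proposition}

\begin{proof}
For $j\ge1$ put
\[
 \tau_j=\frac{\ell}{10j^2},\qquad t_{j+1}=t_j+5\tau_j,\qquad N_j=C_*\tau_j^{-1/(\kappa-1)}=N_1j^\nu,\quad\nu=\frac2{\kappa-1}.
\]
Then $t_j\uparrow t_\infty<t_1+\ell$. For each $A>0$ there is $A'=A'(A,\nu)$ such that $Aj^\nu-\sum_{i<j}i^\nu\le A'-j$ for all $j$. Since $N_1\ge1$, it follows that
\begin{equation}\label{eq:schedule}
 \sum_{j\ge1}\exp\Bigl(AN_j-\sum_{i<j}N_i\Bigr)\le e^{A'N_1}.
\end{equation}
Apply Lemma~\ref{lem:step} successively on the intervals $(t_j,t_{j+1})$, with $N=N_j$. Inductively,
\[
 \|\bw(t_j)\|_\cH\le\exp\Bigl(-\sum_{i<j}N_i\Bigr)\|\bw_1\|_\cH.
\]
By \eqref{eq:schedule} with $A=1$ and the smallness of $\bw_1$, the right side is at most $e^{-N_j}$. Thus the construction never stops.

By \eqref{eq:schedule} with $A=C_m$, the energy norms of the pieces and the $C^m$ norms of the controls $\varphi_j$ are summable, with the asserted bound. Hence $\varphi=\sum_j\varphi_j$ belongs to $C_c^\infty(W\times I)$, and $w$, extended by zero for $t\ge t_\infty$, belongs to $\cE(I)$. The state is continuous at each $t_j$ and at $t_\infty$, so the equation holds on all of $I$. The last assertion follows by scaling.
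\end{proof}

\subsection{Global results}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R=(Pv+\cN[v])|_{\Omega_T}$. Choose $T_1\in(0,T)$ such that $T-T_1\le\ell_0$ and $R=0$ for $t>T_1$.

Consider the products of a polynomial in $x$ with the indicator of an interval $(t_0,t_0+\tau)$, where $\tau\le1$ and $(t_0-2\tau,t_0+3\tau)\subset(0,T_1)$. Their span is dense in $L^2(\Omega_{T_1})$, and hence in $\cF(0,T_1)$. Theorem~\ref{thm:runge} applies to each of them. For every $\eta>0$ there is therefore $\varphi_0\in C_c^\infty(W_{T_1})$ with $\|\cK\varphi_0+R\|_{\cF(0,T_1)}\le\eta$.

For small $\eta$, a fixed finite number of applications of Lemma~\ref{lem:nonlinear} gives a solution of
\[
 Pw+\cG[w]=-\cK\varphi_0-R\quad\text{in }\Omega_{T_1},\qquad\bw(0)=0,
\]
with $\|w\|_{\cE(0,T_1)}\le C\eta$. Proposition~\ref{prop:local} continues $w$ to $(T_1,T)$ with a control $\varphi_1$. The result vanishes near $T$ and satisfies $\|w\|_{\cE(0,T)}\le C\eta$. Put $\varphi=\varphi_0+\varphi_1$. By \eqref{eq:PK}, $u=v+w+\varphi$ solves \eqref{eq:main}. It remains to choose $\eta$ so that $C\eta<\eps$.
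\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $y\in\cE(0,T)$ solve $Py=0$ in $\Omega_T$ with initial state $(u_0-\bar u(0),u_1-\partial_t\bar u(0))$. Let $\eta\in C^\infty([0,T])$ equal one near $0$ and zero near $T$. For $v=\bar u+\eta y$ we have, in $\Omega_T$,
\[
 Pv+\cN[v]=\eta''y+2\eta'\partial_ty+\eta'(-\Delta)^ry+\cN[v]-\cN[\bar u].
\]
This belongs to $\cF(0,T)$ and vanishes near $T$, so Theorem~\ref{thm:B} applies.
\end{proof}

\begin{proof}[Proof of the controllability and the bound \eqref{eq:cost} in Theorem~\ref{thm:A}\ref{A1}]
Take $\cG=0$, so that one may choose $\ell_0=1$ and all constants are independent of $T$. Use Proposition~\ref{prop:local} on $(0,\min\{T,1\})$ and extend by zero. If $s\notin\N$, then $u=w+\varphi$ is the required solution.

Let $s\in\N$. By the Lax--Milgram lemma there is $y_0\in\tH^s(\Omega)$ with
\[
 (-\Delta)^sy_0=-u_1-(-\Delta)^ru_0\quad\text{in }\Omega,\qquad\|y_0\|_{H^s}\le C\|(u_0,u_1)\|_\cH.
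\]
Proposition~\ref{prop:local} gives $\varphi$ and a solution $y$ of $Py=-\cK\varphi$ that has initial state $(y_0,u_0)$ and vanishes near $T$. Let $w\in\cE(0,T)$ solve $Pw=-\cK\partial_t\varphi$ with initial state $(u_0,u_1)$. Integration in time shows that $y_0+\int_0^tw$ solves the same problem as $y$. Thus $w=\partial_ty$ vanishes near $T$. By \eqref{eq:PK}, $u=w+\varphi$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $(z_0,z_1)\in\cH$. Reverse time and apply Proposition~\ref{prop:local} with the potential $q(x,T-t)$. This yields $\psi\in C_c^\infty(W_T)$ with $\|\psi\|_{L^2}\le C\|(z_0,z_1)\|_\cH$, and a solution $z\in\cE(0,T)$ of $(P^*+q)z=-P^*\psi$ in $\Omega_T$. This solution vanishes near $t=0$ and has state $(z_0,z_1)$ at time $T$. Mollification in time justifies the identity
\[
 \frac d{dt}\bigl(\langle\partial_tu+(-\Delta)^ru,z\rangle-\langle u,\partial_tz\rangle\bigr)=\langle Pu,z\rangle-\langle u,P^*z\rangle=\langle u,P^*\psi\rangle.
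\]
Integrating it, we find
\[
 \langle\partial_tu(T)+(-\Delta)^ru(T),z_0\rangle-\langle u(T),z_1\rangle=\int_{W_T}\psi\,((-\Delta)^r\partial_t+(-\Delta)^s)u\,dx\,dt.
\]
Now take the supremum over the unit ball of $\cH$.
\end{proof}

\begin{remark}[Integer elastic order]\label{rem:integer}
Theorem~\ref{thm:B} is false for $s\in\N$. Let $e\in\tH^s(\Omega)$ be a Dirichlet eigenfunction of $(-\Delta)^s$ with eigenvalue $\lambda$, and take $\cN[u]=-\lambda u$. Since $(-\Delta)^s\varphi=0$ in $\Omega$, the quantity $\langle\partial_tu+(-\Delta)^ru,e\rangle$ is conserved for every $\varphi\in C_c^\infty(W_T)$. Hence the state $(0,e)$ cannot be brought to rest by such a control.
\end{remark}

\section{Exact control from a collar}\label{sec:collar}

Let $r\le1/2$, $s>1$ and $W=\Omega'\setminus\overline\Omega$. Then $2r<s$ and $\beta>s>1$, so Theorem~\ref{thm:runge} is still available. The feedback is now too weak. Instead we let the wave leave the domain.

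\begin{lemma}[One dispersive step]\label{lem:collar}
There are $C_*,C\ge1$ with the following property. Let $I$ have length $5\tau\le1$, let $N\ge C_*\tau^{-1/(s-1)}$, and let $\bw_0\in\cH$. Then there is $u\in\cE_{\R^n}(I)$ that vanishes outside $\Omega'$, solves $Pu=0$ in $\Omega\times I$, and has initial state $\bw_0$. Its final state $\bw_1$ belongs to $\cH$, and
\[
 \|\bw_1\|_\cH\le e^{-N}\|\bw_0\|_\cH,\qquad\|u\|_{\cE_{\R^n}(I)}\le e^{CN}\|\bw_0\|_\cH.
\]
\end{lemma}

\begin{proof}
We may assume that $I=(-2\tau,3\tau)$ and $\|\bw_0\|_\cH=1$.

\emph{Step 1: Reduction to an analytic source.}
On $(-2\tau,0)$ let $\tilde u$ be the solution with initial state $\bw_0$ and zero exterior value. Let $y$ solve $Py=0$ in $\R^n\times(0,1)$, starting from the state of $\tilde u$ at time $0$. Fix $\chi\in C_c^\infty(\Omega')$ equal to one near $\overline\Omega$. Let $\eta(t)$ equal one for $t\le\tau/3$ and zero for $t\ge2\tau/3$, with $|\eta^{(k)}|\le C_k\tau^{-k}$. For $t\ge0$ put $\tilde u=\eta\chi y$. Then $\tilde u\in\cE_{\R^n}(I)$ has norm at most $C/\tau$ and final state zero.

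The source $g=(P\tilde u)|_{\Omega\times I}$ vanishes for $t\notin[0,\tau]$. On $(0,\tau)$ it equals
\[
 g=\eta''y+2\eta'\partial_ty+\eta'(-\Delta)^ry-\bigl((-\Delta)^r\partial_t+(-\Delta)^s\bigr)\bigl(\eta(1-\chi)y\bigr).
\]
Lemma~\ref{lem:smoothing} applies to the first three terms. Fact (F1) applies to the last one, because $y$ is bounded in $C^2([0,1];H^{-s}(\R^n))$. Hence, for a fixed complex neighborhood $\cU$ of $\overline\Omega$,
\begin{equation}\label{eq:ganalytic}
 \|g\|_{C^1([0,\tau];\cA(\cU))}\le\exp\bigl(C\tau^{-1/(s-1)}\bigr)\le e^{CN}.
\end{equation}

\emph{Step 2: Compensation of the source.}
We construct $\varphi\in C_c^\infty(B'\times I)$ with
\begin{equation}\label{eq:compensate}
 \|P\varphi+g\|_{L^2(\Omega\times I)}\le Ce^{-2N},\qquad\|\varphi\|_{C^m}\le e^{C_mN}.
\end{equation}
If $s\notin\N$, this follows from Theorem~\ref{thm:runge} and \eqref{eq:PK}.

If $s\in\N$, we first modify $\tilde u$ so that $g$ has mean zero in time. Let $\bar g=\int g\,dt$, and let $E$ be the radial fundamental solution of $(-\Delta)^s$. Take $\chi_0\in C_c^\infty(\cU\cap\R^n)$ equal to one near $\overline\Omega$, and put $\psi=\chi\,(E*(\chi_0\bar g))$. Then $\psi\in C_c^\infty(\Omega')$ and $(-\Delta)^s\psi=\bar g$ in $\Omega$.

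Both $\psi$ and $(-\Delta)^r\psi$ extend holomorphically to a fixed smaller neighborhood of $\overline\Omega$, with bound $C\|\bar g\|_{\cA(\cU)}$. Indeed, the two convolution kernels are analytic away from the origin. To estimate a derivative $\partial^\alpha$ of either convolution, split the function with a cutoff $\chi_k$ from (F2) that equals one on a fixed neighborhood of $\overline\Omega$, where $k=|\alpha|+C$. Let $\partial^\alpha$ act on the function in the near part and on the kernel in the far part. This gives the bound $C^{|\alpha|+1}|\alpha|!\,\|\bar g\|_{\cA(\cU)}$ near $\overline\Omega$.

Let $\varrho=-\eta'$, so that $\int\varrho=1$, and replace $\tilde u$ by $\tilde u-\varrho\psi$. The new source $g$ satisfies \eqref{eq:ganalytic} with a smaller $\cU$, and $\int g\,dt=0$ in $\Omega$. Theorem~\ref{thm:runge} gives $\varphi_0$ such that $h=\cK\varphi_0+g$ has $L^2$ norm at most $e^{-2N}$. Define $\varphi\in C_c^\infty(B'\times I)$ by $\partial_t\varphi=\varphi_0-\varrho\int\varphi_0\,dt$. By \eqref{eq:PK}, $P\varphi+g=h-\varrho\int h\,dt$ in $\Omega\times I$, and \eqref{eq:compensate} follows.

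\emph{Step 3: Conclusion.}
Let $w\in\cE(I)$ solve $Pw=-(P\varphi+g)$ in $\Omega\times I$ with zero initial state, and put $u=\tilde u+\varphi+w$. The final state of $u$ is that of $w$. By Lemma~\ref{lem:linear} it lies in $\cH$ and has norm at most $Ce^{-2N}\le e^{-N}$.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem~\ref{thm:A}\ref{A2}]
Apply Lemma~\ref{lem:collar} on consecutive intervals, with $\tau_j=\min\{T,1\}/(10j^2)$ and $N_j=C_*\tau_j^{-1/(s-1)}$. By \eqref{eq:schedule} with $\nu=2/(s-1)$, the energy norms of the pieces are summable. Their concatenation, extended by zero, is the required solution.
\end{proof}

\section{Obstructions to exact control}\label{sec:negative}

\subsection{Slow wave packets}\label{sec:packets}
\begin{proof}[Proof of Theorem~\ref{thm:A}\ref{A3} and of the optimality in \ref{A1}]
The equation $\lambda^2-\rho^{2r}\lambda+\rho^{2s}=0$ has the root
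\[
 \lambda(\rho)=\begin{cases}
 \frac12\rho^{2r}\bigl(1-(1-4\rho^{2s-4r})^{1/2}\bigr),&2r>s,\\[1mm]
 \frac12\rho^{2r}+i\rho^s\bigl(1-\frac14\rho^{4r-2s}\bigr)^{1/2},&2r\le s.
 \end{cases}
\]
It is holomorphic for $\re\rho>0$ and large $|\rho|$, and $|\lambda(\rho)|\le C|\rho|^\sigma$ there.

Fix $x_0\in\Omega$ and $\chi\in C_c^\infty(\Omega)$ equal to one on a ball $B_d(x_0)$. Take $\chi_k$ from (F2) with $K=\overline{B_{1/4}(\xi_0)}$ and $V=B_{1/2}(\xi_0)$, where $|\xi_0|=1$. For large $N$ define
\[
 \psi_N(x,t)=N^{n/2}\int e^{iN(x-x_0)\cdot\xi+t\lambda(N|\xi|)}\chi_k(\xi)\,d\xi.
\]
Then $P^*\psi_N=0$ in $\R^{n+1}$, and $\|\psi_N(0)\|_{L^2}\ge c_0>0$. Integrate by parts $k$ times and apply Cauchy's estimates to the holomorphic part of the amplitude. For fixed $j,\alpha$ and $0\le t\le T$ this gives
\[
 |\partial_t^j\partial_x^\alpha\psi_N(x,t)|\le CN^Ce^{C_1TN^\sigma}\Bigl(\frac{C_2k}{N|x-x_0|}\Bigr)^k.
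\]
Choose $k=\lfloor dN/(eC_2)\rfloor$. Then, with constants independent of $T$,
\begin{equation}\label{eq:packet}
 \|(1-\chi)\psi_N\|_{C^2([0,T];H^{2s})}\le Ce^{C_1TN^\sigma-2cN}.
\end{equation}
The case $T=0$ shows that $\|\chi\psi_N(0)\|_{L^2}\ge c_0/2$ for large $N$.

Suppose that $u\in\cE_{\R^n}(0,T)$ solves $Pu=0$ in $\Omega_T$ and joins the state $(0,u_1)$ to zero. Test the equation with $\chi\psi_N$, and use $P^*(\chi\psi_N)=-P^*((1-\chi)\psi_N)$. By \eqref{eq:packet},
\begin{equation}\label{eq:obstruction}
 |\langle u_1,\chi\psi_N(0)\rangle|=\Bigl|\int_0^T\langle u,P^*(\chi\psi_N)\rangle\,dt\Bigr|\le Ce^{C_1TN^\sigma-2cN}\|u\|_{L^1(0,T;L^2(\R^n))}.
\end{equation}
Let $\sigma<1$, or let $\sigma=1$ and $T\le c/C_1$. Then the right side is $O(e^{-cN})$. If such a $u$ existed for every $u_1\in L^2(\Omega)$, the uniform boundedness principle would give $\|\chi\psi_N(0)\|_{L^2}=O(e^{-cN})$. This is false, and \ref{A3} follows.

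In case \ref{A1} with $2r\ge s$ we have $\sigma=\kappa>1$. For small $T$ choose $N$ by $C_1TN^{\kappa-1}=c$. Take a real $u_1$ of norm one with $|\langle u_1,\chi\psi_N(0)\rangle|\ge c_0/4$. The controls in \ref{A1} are supported in a fixed bounded set at positive distance from $\Omega$. For any null control $\varphi$ of this kind, Lemma~\ref{lem:linear} and (F1) give $\|u\|_{L^1(0,T;L^2)}\le C(1+\|\varphi\|_{C^1})$. Thus \eqref{eq:obstruction} forces $\|\varphi\|_{C^1}\ge\exp(c'T^{-1/(\kappa-1)})$. This is the asserted optimality.
\end{proof}

\subsection{Waves of high angular momentum}
\begin{proof}[Proof of the negative part of Theorem~\ref{thm:A}\ref{A2}]
Let $\Omega$ be a ball centered at the origin. Suppose that $P$ is null controllable in time $T$ from a set $W$ with $\dist(W,\Omega)>0$. Complexify $\cH$ and give it the norm $(\|(-\Delta)^{s/2}w_0\|_{L^2}^2+\|w_1\|_{L^2}^2)^{1/2}$. Let $S(t)=e^{t\mathbb A}$ be the contraction semigroup of the uncontrolled equation.

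\emph{Step 1: Controllability forces fast decay.}
Let $R_\vartheta$ be the rotation by the angle $\vartheta$ in the $(x_1,x_2)$-plane. For $l\in\N$, the orthogonal projection
\[
 \pi_lh=\frac1{2\pi}\int_0^{2\pi}e^{-il\vartheta}\,h\circ R_\vartheta\,d\vartheta
\]
commutes with $S(t)$. For a controlled solution $u$, the function $1_\Omega u$ belongs to $\cE(0,T)$. It solves the equation in $\Omega_T$ with the source $F=-((-\Delta)^r\partial_t+(-\Delta)^s)(1_Wu)$. By (F1), the function $\vartheta\mapsto F(R_\vartheta x,t)$ extends boundedly and holomorphically to a strip $|\im\vartheta|\le c$, where $c>0$ depends only on $\Omega$ and $W$. Hence $\|\pi_lF(t)\|_{L^2}\le C_ue^{-cl}$. Duhamel's formula and the uniform boundedness principle give
\begin{equation}\label{eq:fast}
 \|S(T)\pi_l\|\le Ce^{-cl}.
\end{equation}

Let $\omega^2=\omega_l^2$ be the least Dirichlet eigenvalue of $(-\Delta)^s$ on $\pi_lL^2(\Omega)$, with normalized eigenfunction $e$. Compactness of the resolvent gives $\omega_l\to\infty$. Testing with $(x_1+ix_2)^l|x_1+ix_2|^{-l}$ times a fixed $R_\vartheta$-invariant cutoff supported away from the axis gives $\omega_l\le Cl^s$. Put
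\[
 \alpha=2r/s<1,\qquad L=4\omega^\alpha\le Cl^{2r}.
\]
If $r<1/2$, or if $r=1/2$ and $T$ is small, then $TL\le cl/2$ for large $l$. We show that this contradicts \eqref{eq:fast}.

\emph{Step 2: Resolvent bounds.}
We work on $\pi_l\cH$ with $l$ large. For $z$ in a neighborhood of the rectangle
\[
 \mathcal R=\{|\re z|\le L,\ |\im z-\omega|\le\omega/2\},
\]
estimate \eqref{eq:fast} gives $\|e^{-zT}S(T)\|\le1/2$. Hence the resolvent
\[
 (z-\mathbb A)^{-1}=(1-e^{-zT}S(T))^{-1}\int_0^Te^{-zt}S(t)\,dt
\]
exists there. For $h\in\pi_lL^2(\Omega)$ write $(z-\mathbb A)^{-1}(0,h)=(w,zw)$, so that
\[
 \bigl(z^2+z(-\Delta)^r+(-\Delta)^s\bigr)w=h\quad\text{in }\Omega,
\]
and set $\Psi(z)h=zw$. The operator $\Psi(z)$ on $\pi_lL^2(\Omega)$ is holomorphic in $z$, and $\|\Psi\|\le2Te^{TL}$ on $\mathcal R$.

For large $l$ we have $|z|\le2\omega$ on $\mathcal R$. By interpolation,
\[
 \|z(-\Delta)^rw\|_{L^2}\le|z|^\alpha\|(-\Delta)^{s/2}w\|_{L^2}^\alpha\|zw\|_{L^2}^{1-\alpha}\le\tfrac L2\|(w,zw)\|_\cH.
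\]
The generator of the undamped equation is skew-adjoint. Therefore
\[
 |\re z|\,\|(w,zw)\|_\cH\le\|h-z(-\Delta)^rw\|_{L^2(\Omega)}.
\]
It follows that $\|\Psi\|\le2/L$ on the two vertical sides of $\mathcal R$.

\emph{Step 3: The contradiction.}
Seen from $i\omega$, the horizontal sides of $\mathcal R$ have harmonic measure at most $Ce^{-c'\omega/L}$, and $\omega/L=\omega^{1-\alpha}/4$. On these sides $\log(L\|\Psi\|/2)$ is at most a fixed power of $\omega$. Since $\log\|\Psi\|$ is subharmonic, we get $\|\Psi(i\omega)\|\le3/L$ for large $l$.

On the other hand, let $h=((-\Delta)^re)|_\Omega$. Then $\|h\|_{L^2}\le\omega^\alpha$. For $z=i\omega$ the corresponding solution is $w=e/(i\omega)$, so $\Psi(i\omega)h=e$. Thus $1\le3\omega^\alpha/L=3/4$, which is absurd.
\end{proof}

\appendix
\section{Analytic smoothing of free waves}\label{app}

\begin{lemma}\label{lem:smoothing}
Let $s>1$ and $0<2r<s$. Let $y$ solve $Py=0$ in $\R^n\times(0,1)$ with initial state $(y_0,y_1)\in\cH$. Then $\|y\|_{\cE_{\R^n}(0,1)}\le C\|(y_0,y_1)\|_\cH$. For $j\le2$, $a\in\{0,r\}$ and $0<t\le1$, the function $\partial_t^j(-\Delta)^ay(t)$ is entire, and for every bounded $\cU\subset\C^n$,
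\[
 \sup_{\cU}|\partial_t^j(-\Delta)^ay(t)|\le\exp\bigl(Ct^{-1/(s-1)}\bigr)\|(y_0,y_1)\|_\cH.
\]
\end{lemma}

\begin{proof}
The first assertion follows from the energy identity for the ordinary differential equation satisfied by $\widehat y(\xi,\cdot)$. The function $\partial_t^j(-\Delta)^ay(t)$ is a sum of convolutions of $y_0$ and $y_1$ with kernels of the form
\[
 k_t(x)=(2\pi)^{-n}\int_0^\infty m(t,\rho)\rho^{n-1}\int_{S^{n-1}}e^{i\rho x\cdot\omega}\,d\omega\,d\rho.
\]
The data are supported in $\overline\Omega$, so it suffices to show that $k_t$ is entire and to estimate it for complex $|x|\le R$.

The symbol $m$ is bounded for $\rho\le\rho_0$ and $t\le1$, so this range contributes a bounded entire function on $|x|\le R$. If $\rho_0$ is large and $\rho\ge\rho_0$, then
\[
 m=\sum_\pm m_\pm(\rho)e^{t\lambda_\pm(\rho)},\qquad
 \lambda_\pm=-\tfrac12\rho^{2r}\pm i\rho^s\bigl(1-\tfrac14\rho^{4r-2s}\bigr)^{1/2}=\pm i\rho^s(1+o(1)).
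\]
Here $m_\pm$ and $\lambda_\pm$ are holomorphic and polynomially bounded for $\re\rho\ge\rho_0$. Insert the factor $e^{-\eps\rho^{2s}}$ and rotate the two integrals to the rays $\rho_0+e^{\pm i\pi/(8s)}[0,\infty)$. On these rays $\re\lambda_\pm\le C-c|\rho|^s$. Since $s>1$, we may let $\eps\downarrow0$. The kernels converge to $k_t$ as distributions and locally uniformly on $\C^n$. For $|x|\le R$ we obtain
\[
 |k_t(x)|\le C+C\int_0^\infty(1+\rho)^Ce^{R\rho-ct\rho^s}\,d\rho\le\exp\bigl(Ct^{-1/(s-1)}\bigr).\qedhere
\]
\end{proof}

\end{document}
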